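# Exact Bounds on the Activated Conductivity in a Quantum Hall Liquid

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove two laws for activated transport in the integer quantum Hall regime. They hold for non-interacting electrons in disorder of arbitrary range, with inelastic scattering described by charge-conserving probes. First, the geometric mean of the electron and hole prefactors of an isolated Landau level is at least $(e^2/h)\,\hbar/(4\tau k_BT)$, where $\tau$ is the inelastic time. For fully thermalizing scattering this bound doubles, and a clean level attains it. Second, for quasi-elastic scattering the prefactor of the activated Hall conductivity differs from $e^2/h$ by at most eight times the longitudinal prefactor. No scaling form or semiclassical approximation is used.

---

On a quantum Hall plateau the Fermi level $\mu$ lies in a mobility gap, and the Hall conductivity changes only at a critical energy $E_c$ near the center of each Landau level (LL). At finite temperature some carriers reach $E_c$. They produce both dissipation and a departure from the quantized value $n$:

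$$\sigma_{xx}=A\,e^{-\Delta/T},\qquad \sigma_{xy}-n=A_H\,e^{-\Delta/T},\qquad \Delta=E_c-\mu .\tag{1}$$

We set $k_B=1$ and measure conductivities in units of $e^2/h$. The question is which properties of the prefactors are independent of the sample.

Clark *et al.* [1] reported a sample-independent $A$, and Lee *et al.* [2] sought to derive it from the universal critical conductance $\sigma^c$. Das Sarma and Liu [3] started from

$$\sigma_{xx}(\mu,T)=\int w(E)\,\sigma_{xx}(E)\,dE,\qquad w=-\partial f/\partial E,\tag{2}$$

where $f$ is the Fermi function. They postulated $\sigma_{xx}(E)=\sigma^c e^{-(E-E_c)^2/\Gamma^2}$ with $\Gamma\propto T^\kappa$. This fits the data, but in the Boltzmann limit it gives the non-universal value $A=\sqrt\pi\,\sigma^c(\Gamma/T)e^{\Gamma^2/4T^2}$ per level.

Later theories treated particular kinds of disorder. For short-range disorder, Polyakov and Shklovskii [4] found that $A$ depends weakly on the phonon coupling. For classical drift in a smooth potential, they obtained $A=1$ in a window of temperatures [5]. Tunneling through saddle points was added in Ref. 6. In the classical model, Fogler and Shklovskii [7] found that $A_H\to1$ when $A$ becomes small. They also reported the relation $A^2+A_H^2=1+\alpha^2$, due to Simon and Halperin, where $\alpha$ is the phonon coupling. More recently, quantum geometry has given lower bounds on the conductivity of clean flat bands with a phenomenological broadening [8]. To our knowledge, no law for the prefactors has been proved for arbitrary disorder with tunneling and interference retained.

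In this paper we prove two such laws. Let $A_e$ and $A_h$ be the longitudinal prefactors when $\mu$ lies below and above the same LL, and let $C$ be the Chern number of that level. The first law is

$$\sqrt{A_eA_h}\;\ge\;|C|\,\frac{\hbar}{4\tau T}.\tag{3}$$

It holds for any degree of energy relaxation. As in the law of mass action, $E_c$ cancels from the product. The second law holds for quasi-elastic scattering, the situation described by Eq. (2):

$$|A_H-1|\le 8A .\tag{4}$$

These are the activated limits of the exact inequalities (10) and (21) below.

We begin with the model. Let $H$ be a tight-binding Hamiltonian on the square lattice whose hopping amplitudes decay exponentially and connect all sites. We take $H$ periodic, with an arbitrarily large supercell containing the magnetic flux and any configuration of disorder. None of our constants depends on the supercell, so the bounds survive as it grows.

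Each site $r$ is coupled to a probe [9] that contributes a self-energy $-i\eta$, where $\eta=\hbar/2\tau$. The scattering matrix between the probes is

$$U=\frac{E-H-i\eta}{E-H+i\eta}=e^{i\Phi},\qquad \Phi=\pi+2\arctan\frac{E-H}{\eta}.\tag{5}$$

Write the distribution in probe $r$ as $f+w\,u_r(E)$. The current it injects per unit energy is $w\,(Lu)_r$, where

$$(Lu)_r=\sum_s p_{rs}(u_r-u_s),\qquad p_{rs}=|U_{rs}|^2 .$$

A probe re-emits every electron it absorbs, thermalizing a fraction $\gamma/(1+\gamma)$ of them. Hence

$$Lu+\gamma(u-\bar u)=0,\qquad \bar u=\int w\,u\,dE .\tag{6}$$

The case $\gamma=0$ is pure dephasing. The case $\gamma=\infty$ is the voltage probe, for which $u$ is independent of $E$ and $\int wLu\,dE=0$. In that case all terms containing $\gamma$ below are omitted.

For potentials that are linear plus periodic, let $\langle v,Lu\rangle$ be the limit of $\sum_r v_r(Lu)_r$ per unit area in a large square sample with open edges. A uniform field along $k$ corresponds to the bulk solution $u^k=r_k+\text{periodic}$ of Eq. (6). The total current in the sample is fixed by the dipole moment of the injected currents, so

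$$\sigma_{jk}(\mu)=\int w\,\langle r_j,Lu^k\rangle\,dE .\tag{7}$$

This includes the edge currents. For $\gamma=0$ it has the form of Eq. (2).

In the finite sample, $\sum_r v_r(Lu)_r=\mathrm{tr}\,v(u-UuU^\dagger)$. We may add $i\,\mathrm{tr}\,v[\Phi,u]$, which vanishes because $u$ and $v$ commute. Let $a,b$ label the eigenstates of $H$, and let $\phi_a$ be the eigenvalues of $\Phi$. With sums normalized per unit area,

$$\langle v,Lu\rangle=\sum_{ab}v_{ba}u_{ab}\,F(\phi_a-\phi_b),\qquad F(\phi)=1-e^{i\phi}+i\phi .\tag{8}$$

Since $F(\phi)=\phi^2\int_0^1(1-t)e^{it\phi}dt$, this expression involves only $[\Phi,u]$, $[\Phi,v]$ and $e^{\pm it\Phi}$. These operators are bounded and have exponentially decaying kernels. The limit of large samples therefore exists. It is given by Eq. (8) with Bloch states of the supercell and $u_{ab}=[H,u]_{ab}/(E_a-E_b)$, the terms with $E_a=E_b$ being defined by continuity.

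The matrix $p$ is doubly stochastic, and it is irreducible because $H$ is a function of $U$. Also $Lr_k$ has zero mean, by Eq. (8) with $v=1$. Thus Eq. (6) and its transpose have solutions that are smooth in $E$ and unique up to constants.

We can now state the first result. Take $\mu_1<\mu_2$, with Fermi functions $f_1,f_2$, and put $\bar\Delta=(\mu_2-\mu_1)/2$ and $\chi=f_2-f_1$. *For every $H$, $\eta>0$, $T>0$ and $0\le\gamma\le\infty$,*

$$|\sigma_{jk}(\mu_2)-\sigma_{jk}(\mu_1)|\le\frac{4T}{\eta}\sinh\frac{\bar\Delta}{T}\,\sqrt{\sigma_{kk}(\mu_1)\,\sigma_{jj}(\mu_2)} .\tag{9}$$

*Suppose further that a band of Chern number $C$ lies in $[E_-,E_+]$. Let $W=[E_--\ell,E_++\ell]$ with $\ell>2\eta$, and let the rest of the spectrum be at least $\eta$ away from $W$. Then*

$$\sqrt{\sigma_{yy}(\mu_1)\,\sigma_{xx}(\mu_2)}\;\ge\;c_\gamma\,|C|\,\frac{\eta}{T}\Big(1-\frac{2\eta}{\ell}\Big)\chi_0\,e^{-\bar\Delta/T},\tag{10}$$

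*where $\chi_0=\min_W\chi$, $c_\gamma=1/2$ for finite $\gamma$, and $c_\infty=1$.*

When $\mu_1$ and $\mu_2$ lie many $T$ below and above $W$, the factor $\chi_0$ is exponentially close to 1. For an isotropic sample with $\eta\ll\ell$, Eq. (10) then reduces to Eq. (3). The width of the band does not enter, even when it greatly exceeds $T$.

The proof pairs the electron problem with the hole problem, in the spirit of the classical duality of Keller and Dykhne [10]. Let $u=u^k$ solve Eq. (6) at $\mu_1$. Let $v=r_j+\text{periodic}$ solve the transposed equation $L^{\mathsf T}v+\gamma(v-\bar v)=0$ at $\mu_2$. Thus $\bar u$ is an average with weight $w_1$, and $\bar v$ with weight $w_2$. Define

$$J(E)=\langle v,Lu\rangle+\gamma\langle v-\bar v,u-\bar u\rangle,$$

$$D_u(E)=\langle u,Lu\rangle+\gamma\langle u-\bar u,u-\bar u\rangle ,$$

and define $D_v$ in the same way. The last bracket in each line is the site average of a product of periodic functions. By Eq. (8), $\langle u,Lu\rangle=\sum|u_{ab}|^2\,\mathrm{Re}F\ge0$. We put $g=\sqrt{D_uD_v}$.

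Because of Eq. (6), adding a periodic function to the left argument does not change $\int w_1J$ or $\int w_1D_u$. The transposed equation does the same for the right argument under $\int w_2$. At a common chemical potential both replacements are allowed, so the direct and transposed problems give the same $\sigma_{jk}$. Therefore

$$\int w_{1,2}\,J\,dE=\sigma_{jk}(\mu_{1,2}),\quad \int w_1D_u\,dE=\sigma_{kk}(\mu_1),\quad \int w_2D_v\,dE=\sigma_{jj}(\mu_2).\tag{11}$$

Fermi functions obey the identity $\chi=2T\sinh(\bar\Delta/T)\sqrt{w_1w_2}$. The Schwarz inequality then gives

$$\int\chi\,g\,dE\le 2T\sinh\frac{\bar\Delta}{T}\,\sqrt{\sigma_{kk}(\mu_1)\,\sigma_{jj}(\mu_2)} .\tag{12}$$

Now differentiate $J$ with respect to $E$:

$$J'=\langle v,L'u\rangle+\langle v',Lu+\gamma(u-\bar u)\rangle+\langle L^{\mathsf T}v+\gamma(v-\bar v),u'\rangle .$$

The last two terms vanish, so the unknown energy dependence of the potentials drops out. From Eq. (5), $\phi_a'=(1-\cos\phi_a)/\eta$. Hence

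$$|\partial_EF(\phi_a-\phi_b)|=\frac{|e^{i\phi_a}-e^{i\phi_b}|\,|\cos\phi_a-\cos\phi_b|}{\eta}\le\frac{|e^{i\phi_a}-e^{i\phi_b}|^2}{\eta}=\frac2\eta\,\mathrm{Re}F .$$

Applying the Schwarz inequality to Eq. (8), we obtain

$$|J'(E)|\le 2g(E)/\eta .\tag{13}$$

By Eq. (11) and an integration by parts, $\sigma_{jk}(\mu_2)-\sigma_{jk}(\mu_1)=\int\chi J'dE$. Equations (12) and (13) now prove Eq. (9).

For Eq. (10), take $j=x$ and $k=y$. Let $E$ be at least $\eta$ away from the spectrum, and let $P$ project on the states below $E$. The phases $\tilde\phi_a=\phi_a-2\pi P_a$ lie in $[-\pi/2,\pi/2]$, and

$$F(\phi_a-\phi_b)=F(\tilde\phi_a-\tilde\phi_b)+2\pi i(P_a-P_b).$$

The last term contributes to Eq. (8) the amount

$$2\pi i\sum_{ab}v_{ba}u_{ab}(P_a-P_b)=n,\tag{14}$$

where $n$ is the Hall integer of the gap. For $v=r_x$ and $u=r_y$ this is the standard formula [11]. A periodic addition $\delta u$ changes the sum by $\mathrm{tr}\,\delta u[v,P]$ per unit area. This vanishes because $[v,P]$ has zero diagonal in the site basis. The same applies to $v$.

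For $|\phi|\le\pi$ we have $|\phi-\sin\phi|\le\frac\pi2(1-\cos\phi)$, and so $|F|\le2\,\mathrm{Re}F$. It follows that $|J(E)-n|\le2g(E)$. Apply this at $E_1\in[E_--\ell,E_--\eta]$ and at $E_2\in[E_++\eta,E_++\ell]$, where the integers differ by $C$. With Eq. (13),

$$|C|\le2g(E_1)+2g(E_2)+\frac2\eta\int_Wg\,dE .$$

Averaging $E_1$ and $E_2$ over their intervals gives $\int_Wg\,dE\ge\frac12|C|\eta(1-\eta/\ell)$. Equation (12) then yields Eq. (10) with $c_\gamma=1/2$.

For $\gamma=\infty$ the potentials do not depend on $E$, and we can do better. Subtracting Eq. (14) for the two gaps gives $|C|\le2\pi\sum'|v_{ba}u_{ab}|$, where the sum runs over pairs with exactly one state in the band. This is the quantum-metric inequality [12] with $v$ and $u$ as coordinates.

For such a pair, let $\xi$ be the energy measured from the state in the band, and let $\omega=|E_a-E_b|\ge\ell$. Then

$$\mathrm{Re}F=\frac{2\eta^2\omega^2}{(\xi^2+\eta^2)\,[(\xi\pm\omega)^2+\eta^2]} .$$

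By convexity, its average over $\xi\to-\xi$ is at least

$$\frac{2\eta^2\omega^2}{(\xi^2+\eta^2)(\xi^2+\eta^2+\omega^2)}\ge\frac{2\eta^2}{\xi^2+\eta^2}-\frac{2\eta^2}{\ell^2}.$$

The integral over $|\xi|\le\ell$ is therefore at least $2\pi\eta-8\eta^2/\ell$. Since $g\ge\sum'|v_{ba}u_{ab}|\,\mathrm{Re}F$, we get $\int_Wg\,dE\ge|C|\eta\,[1-4\eta/(\pi\ell)]$. This completes the proof of Eq. (10).

Outside $W$ we used only $D_u,D_v\ge0$. Equation (10) thus bounds the dissipation by carriers activated into $W$. It remains valid if the probes are switched off elsewhere, which removes the non-activated Lorentzian tail at the Fermi level.

The constant in Eq. (9) and the value $c_\infty=1$ cannot be improved. Let $P$ now project on the lattice LL of Kapit and Mueller [13], for which the quantum-metric inequality is an equality. Take $H=E_cP+E'(1-P)$ with $E'\to\infty$. All sites are equivalent, so $u^k=r_k$ for every $\gamma$. Orienting the field so that $C=1$, we find from Eq. (8)

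$$\sigma_{xx}(E)+i\sigma_{xy}(E)=\frac{F(\phi)}{2\pi},\qquad \phi=\pi+2\arctan\frac{E-E_c}{\eta}.\tag{15}$$

As $\eta\to0$ the thermal average becomes $\sigma_{xx}=\eta\,w(E_c)$. Hence $A_e=A_h=\eta/T$, which saturates Eq. (10) for $\gamma=\infty$. *With thermalizing probes, no disorder that leaves the level isolated can reduce $A_eA_h$ below this clean value.* At $E=E_c$, Eq. (15) also gives $\partial_E\sigma_{xy}=2\sigma_{xx}/\eta$, which saturates Eq. (9) as $\bar\Delta\to0$ and then $T\to0$.

We turn to the Hall prefactor and set $\gamma=0$. Write $\sigma_L=(\sigma_{xx}+\sigma_{yy})/2$ and $\sigma_H=(\sigma_{xy}-\sigma_{yx})/2$. The second result is that *for every $H$, $\eta>0$ and $E$, with or without a gap,*

$$\mathrm{dist}\big(\sigma_H(E),\mathbb Z\big)\le8\,\sigma_L(E).\tag{16}$$

To prove it, place site $r$ at the point $z_r=u^x_r+iu^y_r$ of the complex plane. In a finite sample define

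$$m(\zeta)=\frac1{2\pi}\sum_{rs}p_{rs}\arg\frac{z_r-\zeta}{z_s-\zeta},\qquad -\pi<\arg\le\pi .$$

A doubly stochastic matrix is an average of permutations. Therefore $m$ is an average of winding numbers of closed polygons, and its integral is their mean signed area, $\frac12\sum p_{rs}\,\mathrm{Im}(z_s^*z_r)$. Since $\sigma_{jk}(E)=\langle u^j,Lu^k\rangle$, we have per unit area

$$\int m\,d^2\zeta\to\sigma_H,\qquad K\equiv\sum_{rs}p_{rs}|z_r-z_s|^2\to4\sigma_L .\tag{17}$$

Thus $m$ is a local Hall conductivity. We shall show that unitarity keeps it close to integers, while charge conservation keeps it close to a constant.

The first claim is that, for any finite unitary $U$ and any points $z_r$,

$$\int\mathrm{dist}\big(m(\zeta),\mathbb Z\big)\,d^2\zeta\le\Big(\frac4\pi+\frac\pi8\Big)K .\tag{18}$$

Let $Z=\mathrm{diag}(z_r)$ and $B=UZU^\dagger-Z$, so that $\mathrm{tr}B^\dagger B=K$. As in real-space index formulas [14], we use a multiplicative commutator,

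$$M=(Z-\zeta)^{-1}U(Z-\zeta)U^\dagger .$$

Its determinant is 1, so its eigenvalues $\lambda_l$ satisfy $\sum_l\arg\lambda_l\in2\pi\mathbb Z$. Moreover $\mathrm{tr}M^{\pm1}=\sum p_{rs}\lambda_{rs}^{\pm1}$, where $\lambda_{rs}=(z_s-\zeta)/(z_r-\zeta)$. With $G(\lambda)=\arg\lambda-\frac12\mathrm{Im}(\lambda-\lambda^{-1})$, these facts give

$$2\pi\,\mathrm{dist}(m,\mathbb Z)\le\sum_{rs}p_{rs}|G(\lambda_{rs})|+\sum_l|G(\lambda_l)| .\tag{19}$$

Regard $G$ as a function of $t=1/(1-\lambda)$. For $\lambda=\lambda_{rs}$ we have $\zeta=z_r+t(z_s-z_r)$, so the first sum integrates to $K\int|G|\,d^2t$. Writing $\lambda=e^{\rho+i\theta}$,

$$d^2t=\frac{d\rho\,d\theta}{4(\cosh\rho-\cos\theta)^2},\qquad |G|\le|\theta-\sin\theta|+(\cosh\rho-1)|\sin\theta| .$$

In the $t$ plane, the region $|\theta|>\beta$ is bounded by two circular arcs through 0 and 1. Its area is $S(\beta)=(\pi-\beta+\sin\beta\cos\beta)/(2\sin^2\beta)$. The first term therefore integrates to

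$$\int_0^\pi(1-\cos\beta)S(\beta)\,d\beta=\tfrac12\Big[(\pi-\beta)\tan\tfrac\beta2-\cos\beta\Big]_0^\pi=2 .$$

The second term, integrated first over $\theta$, gives $\int d\rho/(1+\cosh\rho)=2$. Hence $\int|G|\,d^2t\le4$.

For the second sum in Eq. (19) we use the majorant

$$V=\max\big\{|G|,\;-\tfrac\pi2\,\mathrm{Re}(\lambda+\lambda^{-1})\big\}.$$

It is continuous and subharmonic for $t\ne0,1$. Off the cut $\lambda<0$, both entries are subharmonic. On the cut $|G|=\pi$, so $V$ equals the second entry, a harmonic function that $V$ dominates everywhere. That entry is positive only in the disc $|t-\frac12|<\frac12$ and equals $\pi$ at its center. By the mean value property, $\int V\,d^2t\le4+\pi^2/4$.

A number $\lambda\neq1$ is an eigenvalue of $M$ exactly when $\det(Z+tB-\zeta)=0$. Let $\zeta_l(t)$ be the eigenvalues of $Z+tB$. Changing variables on this algebraic curve gives

$$\int\sum_lV(\lambda_l)\,d^2\zeta=\int V\sum_l|\zeta_l'(t)|^2\,d^2t=\int V\big(K-\tfrac14\nabla^2R\big)\,d^2t,$$

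where

$$R(t)=\mathrm{tr}\,(Z+tB)^\dagger(Z+tB)-\sum_l|\zeta_l(t)|^2 .$$

Schur's inequality states that $R\ge0$, with equality for normal matrices. In particular $R(0)=R(1)=0$.

Since $Z$ is normal, the algebraic functions $\zeta_l$ move by $O(|t|)$ near $t=0$ and have bounded derivatives there. Their sum over each degenerate cluster is analytic. Thus $R$ is a harmonic function plus $K|t|^2-\sum_l|\zeta_l(t)-\zeta_l(0)|^2$ near $t=0$. Together with $R\ge0$, this gives $R=O(|t|^2)$ and $\nabla R=O(|t|)$. The analogous estimates hold at $t=1$. They also hold at infinity, where $\zeta_l=O(|t|)$.

The function $V$ diverges at most as the inverse distance to 0 and 1, and it decays as $|t|^{-3}$. Green's identity therefore has no boundary terms, and $\int V\nabla^2R=\int R\,\nabla^2V\ge0$. The second sum in Eq. (19) thus integrates to at most $K(4+\pi^2/4)$. This proves Eq. (18).

We next pass to the bulk. The difference of $m$ between two points is the net flow $p$ across the segment joining them. This flow decays exponentially with hop length and approaches its periodic bulk value exponentially away from the edge. Its bulk mean is zero, because $Lz=0$. Since $m$ vanishes outside the sample, it stays bounded as the sample grows, and in the interior it approaches a periodic function. Denote averages of that function over a cell by brackets. Equations (17) and (18) give

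$$\langle m\rangle=\sigma_H,\qquad\langle\mathrm{dist}(m,\mathbb Z)\rangle\le\Big(\frac{16}\pi+\frac\pi2\Big)\sigma_L\le7\sigma_L .\tag{20}$$

It remains to show that $m$ is nearly constant. Treat $d=z_r-z_s$ as a plane vector and define

$$\Sigma_{jk}(\zeta)=\sum_{rs}p_{rs}\,d_jd_k\int_0^1t\,\delta^2(\zeta-z_s-td)\,dt .$$

This matrix is positive semidefinite, and its mean $\sigma^s$ is the symmetric part of $\sigma_{jk}(E)$. For a smooth function $\psi$ of compact support, Stokes' theorem and an integration by parts in $t$ give

$$\int m\,\epsilon_{jk}\,\partial_j\psi\,d^2\zeta=\sum_{rs}p_{rs}\,d_k\int_0^1\psi(z_s+td)\,dt=\sum_r\psi(z_r)(Lu^k)_r-\int\Sigma_{jk}\,\partial_j\psi\,d^2\zeta .$$

Here $j$ is summed and $\epsilon$ is the antisymmetric symbol. Since $Lu^k=0$, both columns of $\Sigma+m\epsilon$ are divergence-free.

Smooth this matrix field by convolution with a positive kernel. Its columns are then rotated gradients, so its determinant is a Jacobian. Consequently the mean of the determinant equals the determinant of the mean (compare Ref. 15). Using $\det(\Sigma+m\epsilon)=\det\Sigma+m^2\ge m^2$ and removing the smoothing, we get

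$$\langle m^2\rangle\le\sigma_H^2+\det\sigma^s\le\sigma_H^2+\sigma_L^2 .$$

Hence $\langle|m-\sigma_H|\rangle\le\sigma_L$. Adding this to Eq. (20) proves Eq. (16).

The thermal average now follows directly. The function $\sigma_H(E)$ is analytic and vanishes as $E\to\pm\infty$. Its nearest integer therefore jumps at finitely many energies $E_c$, by $q_c=\pm1$. These half-integer crossings define the critical energies at finite $\tau$. Averaging Eq. (16) with the weight $w$, we find that *for all $\mu$ and $T$,*

$$\Big|\sigma_H(\mu,T)-\sum_cq_c\,f(E_c)\Big|\le8\,\sigma_L(\mu,T).\tag{21}$$

Equation (16) holds energy by energy, so $\eta$ may also depend on $E$ here.

Suppose that the crossing nearest to $\mu$ lies at $\mu+\Delta$, with $q_c=1$ and $\Delta\gg T$, and that all other crossings are farther away by many $T$. For an isotropic sample, Eq. (21) is then Eq. (4). The error is at most $e^{-\Delta/T}$ plus the sum of $e^{-(|E_c-\mu|-\Delta)/T}$ over the other crossings.

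In particular, $A_H\to1$ whenever $A\to0$, and always $A^2+A_H^2\ge1/65$ to the same accuracy. The first statement extends the high-temperature result of Ref. 7 to quantum motion in disorder of any range. The second is a quantum counterpart, in the form of an inequality, of the relation of Simon and Halperin.

Our bounds also restrict the scaling function of Ref. 3. For $\gamma=0$ and constant $\eta$, Eq. (13) with $j=k$ gives $|\partial_E\sigma_L|\le2\sigma_L/\eta$. A Gaussian profile therefore cannot persist beyond $|E-E_c|=\Gamma^2/\eta$. Combining the same inequality with Eq. (16) gives $\sigma_L(E)\ge\frac1{16}e^{-2|E-E_c|/\eta}$. Since $w(E)\ge w(E_c)e^{-|E-E_c|/T}$, every crossing satisfies

$$\sigma_L(\mu,T)\ge\frac{f(E_c)\,[1-f(E_c)]}{8+16\,T/\eta}.\tag{22}$$

This Arrhenius bound applies to each side of the level separately, and it holds even when the levels overlap.

To summarize, the longitudinal prefactor is not universal, as Ref. 3 concluded and Eq. (15) confirms, but it obeys two laws that are independent of the disorder. The product of the electron and hole prefactors has a floor set by the Chern number and $\hbar/\tau T$, and this floor is sharp for thermalizing scattering. For quasi-elastic scattering, the Hall prefactor equals $e^2/h$ up to an error controlled by the measured dissipation. Both laws are exact within the probe model. They do not determine the exponent $\kappa$, and we have not proved Eq. (21) in the presence of energy relaxation. The best constant in Eq. (16) lies between 8 and the value $\pi/2$ required by Eq. (15).

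## References

[1] R. G. Clark, J. R. Mallett, S. R. Haynes, J. J. Harris, and C. T. Foxon, Phys. Rev. Lett. **60**, 1747 (1988); R. G. Clark, Phys. Scr. **T39**, 45 (1991).

[2] D.-H. Lee, S. Kivelson, and S.-C. Zhang, Phys. Rev. Lett. **68**, 2386 (1992).

[3] S. Das Sarma and D. Liu, arXiv:cond-mat/9308012 (1993).

[4] D. G. Polyakov and B. I. Shklovskii, Phys. Rev. Lett. **73**, 1150 (1994).

[5] D. G. Polyakov and B. I. Shklovskii, Phys. Rev. Lett. **74**, 150 (1995).

[6] N. d'Ambrumenil, B. I. Halperin, and R. H. Morf, Phys. Rev. Lett. **106**, 126804 (2011).

[7] M. M. Fogler and B. I. Shklovskii, Solid State Commun. **94**, 503 (1995).

[8] J. Mitscherling and T. Holder, Phys. Rev. B **105**, 085154 (2022); see also "Thermal and thermoelectric transport in flat bands with non-trivial quantum geometry," arXiv:2502.10504.

[9] M. Büttiker, Phys. Rev. B **33**, 3020 (1986); J. L. D'Amato and H. M. Pastawski, Phys. Rev. B **41**, 7411 (1990); M. J. M. de Jong and C. W. J. Beenakker, Physica A **230**, 219 (1996).

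[10] J. B. Keller, J. Math. Phys. **5**, 548 (1964); A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).

[11] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982); J. Bellissard, A. van Elst, and H. Schulz-Baldes, J. Math. Phys. **35**, 5373 (1994).

[12] R. Roy, Phys. Rev. B **90**, 165139 (2014).

[13] E. Kapit and E. Mueller, Phys. Rev. Lett. **105**, 215303 (2010).

[14] R. Exel and T. Loring, Proc. Amer. Math. Soc. **106**, 913 (1989); A. Kitaev, Ann. Phys. **321**, 2 (2006), Appendix C, which also treats $|U_{rs}|^2$ as a conserved flow.

[15] G. W. Milton, *The Theory of Composites* (Cambridge University Press, 2002); D. Serre, Ann. Inst. H. Poincaré C **35**, 1209 (2018).
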